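\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Proposition}[Lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Lemma]{Definition}
\newtheorem{Example}[Lemma]{Example}
\newtheorem{Remarks}[Lemma]{Remarks}
\numberwithin{equation}{section}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\scrit}{s_{\mathrm{crit}}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title{On the dimensions of random Julia sets.\\ Analyticity from finite sums}
\author{Claude}
\date{Autonomous unpublished manuscript}
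\maketitle

\begin{abstract}
Rugh proved that the Hausdorff and box dimensions of a random uniformly
hyperbolic Julia set are almost surely given by Bowen's formula, and that they
vary real-analytically with the maps and with the probability law. We give a
short proof. The pressure is written as a series of averaged logarithmic
cross-ratios of finite sums. A one-step coupling shows that the terms are
exponentially small for real parameters. The maximum principle, applied to a
two-by-two determinant, carries this bound over to complex parameters. No
invariant cone, spectral theory or infinite-dimensional implicit function
theorem is needed. We also make explicit the uniform integrability that a
varying law has to satisfy, and show that it cannot be omitted.
\end{abstract}

\section{Random Julia sets and their dimensions}

Fix a domain $U$ in the Riemann sphere whose complement has at least three
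points, and a compact set $K\subset U$. Distances, and the norm $Df$ of the
derivative of a holomorphic map $f$, are measured in the hyperbolic metric. Let
$\cE(K,U)$ consist of the holomorphic unramified coverings $f:\cD_f\to U$ of
finite degree whose domain $\cD_f$ is a non-empty open subset of $K$, not
necessarily connected. We write $\|Df\|$ and $\|1/Df\|$ for the suprema of $Df$
and $1/Df$ on $f^{-1}K$. For a sequence $\cF=(f_n)_{n\ge1}$ in $\cE(K,U)$ put
$F_n=f_n\circ\dots\circ f_1$ and
\[
 J(\cF)=\bigcap_{n\ge1}F_n^{-1}(U)=\bigcap_{n\ge1}F_n^{-1}(K).
\]
The last expression is a decreasing intersection of non-empty compact sets.
Given a measurable family $(f_\omega)_{\omega\in\Upsilon}$ in $\cE(K,U)$ and a
probability $\nu$ on $\Upsilon$, we take $f_n=f_{\omega_n}$, where the
$\omega_n$ are independent with law $\nu$. Fix also a point $y_0\in K$. Our aim
is a simple proof of the main theorem of Rugh \cite[Theorem 1.1]{Rugh}.

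\begin{Theorem}\label{main}\mbox{}

I. If $\E\log\|Df_\omega\|<\infty$, then almost surely the Hausdorff dimension
and the lower and upper box dimensions of $J(\cF)$ are all equal to the unique
zero $\scrit$ of the pressure
\[
 P(s)=\lim_{n\to\infty}\frac1n\,\E\log\sum_{x\in F_n^{-1}(y_0)}DF_n(x)^{-s}.
\]

II. Let the maps $f_{t,\omega}$ and the measure $\nu_t$ depend on a parameter
$t$ in an open set $O\subset\CC^m$, and let $T$ be the set of $t\in O\cap\RR^m$
for which $\nu_t$ is a probability. Assume that:
\begin{itemize}
\item[(a)] the maps and the measure are analytic in $t$
 (Definition \ref{analytic});
\item[(b)] for some $L<\infty$, all $\omega\in\Upsilon$, all $y\in K$ and every
 local inverse, the function $t\mapsto\log Df_{t,\omega}(f_{t,\omega}^{-1}(y))$
 is $L$-Lipschitz;
\item[(c)] for each $t$, the condition number
 $\|Df_{t,\omega}\|\,\|1/Df_{t,\omega}\|$ is bounded in $\omega$.
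\end{itemize}
Let the hypothesis of I hold uniformly, in the sense that
\begin{equation}\label{moment}
 t\mapsto\int\log\|Df_{t,\omega}\|\,d|\nu_t|(\omega)
 \quad\text{is locally bounded on }O.
\end{equation}
Then $\scrit(t)$ is real-analytic on $T$: near each point of $T$ it is the
restriction of a holomorphic function.
\end{Theorem}

Condition \eqref{moment} needs a comment. If the law is fixed, it follows from
(b) and the hypothesis of I. It is also automatic if $\|Df_{t,\omega}\|$ is
bounded. In general it is the meaning we give to the word `uniformly' in Rugh's
hypothesis on the measure. His precise definition (we refer throughout to the
arXiv version of \cite{Rugh}) asks only for analyticity in the variation norm.
With that alone, and integrability at real parameters, assertion II is false;
Appendix \ref{counter} gives a counterexample. Proposition \ref{series} does not
assume \eqref{moment}. It shows that, under this weaker reading, the pressure is
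analytic apart from two explicit scalar integrals.

\begin{Example}[{\cite[Example 1.2]{Rugh}}]\label{example}
Take $f_n(z)=z^{N_n+2}+c_n$, with $N_n$ Poisson of parameter $\lambda\ge0$ and
$c_n$ uniform in the disk of centre $a$ and radius $r\ge0$, all independent. If
$|a|+r<1/4$, the theorem applies on a suitable annulus (Section
\ref{proofexample}). The almost sure dimension is therefore real-analytic in
$(\re a,\im a,r,\lambda)$.
\end{Example}

The dimension formula goes back to Bowen \cite{Bow}, and the analyticity of the
dimension of a hyperbolic Julia set to Ruelle \cite{Rue82}. Random versions of
the formula were obtained by Kifer \cite{Kif} and by Bogensch\"utz and Ochs
\cite{BO}. For products of random matrices, Ruelle \cite{Rue79} proved that the
top exponent is analytic in the entries of positive matrices, and Peres
\cite{Per} proved analyticity in the probabilities.

Rugh's proof of part II embeds $U$ in $U\times\overline U$, extends the transfer
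operators to holomorphic functions near the diagonal, contracts a cone of such
functions, and applies an implicit function theorem in a Banach space of
measurable sections. Mayer, Skorulski and Urba\'nski \cite{MSU} prove
analyticity of the expected pressure with the complex cones of \cite{Rugh10}.
The closest simplification known to us is that of Mayer, Urba\'nski and Zdunik
\cite{MUZ}. It avoids Hilbert's metric and complex cones. It keeps the mirror
extension and the extended operators, and it takes the uniform convergence of
the normalised real operators as an input.

In this article only scalar functions, namely the finite sums in the definition
of $P$, are continued to complex parameters. In Part I we lift the inverse maps
to the unit disk, where they form an iterated function system, and prove Bowen's
formula by counting words. The lifts, the degree bound \eqref{degree} and the
idea of Section \ref{lower} are taken from \cite{Rugh}. Section \ref{upper} is
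the usual stopping-time cover. Part II has three steps.
\begin{itemize}
\item[(1)] The sum attached to an interval of times is the product of certain
 cross-ratios attached to its subintervals. For real parameters these are
 exponentially close to one.
\item[(2)] A cross-ratio minus one is a determinant divided by a product of two
 shorter sums. The determinant is holomorphic on a fixed ball whether or not the
 sums vanish, so by the maximum principle it stays exponentially small near the
 real points. An induction then bounds the denominator from below.
\item[(3)] Averaging gives a geometrically convergent series for the pressure.
 Its $n$-th term involves only $\nu_t^{\otimes n}$, so the maps and the law are
 treated together.
\end{itemize}

Several of the ingredients are known. The factorisation in (1) is the M\"obius
inversion familiar in lattice statistical mechanics, and is akin to the
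avalanche principle \cite{GS}. The estimate in (1) is a coupling in a concave
distance; see \cite{KLS} and the references there. That decay of correlations
at real parameters excludes nearby complex zeros, by an induction on the volume,
is a theme of \cite{DS,LSS,SS}. The use of the maximum principle in (2) is
Lindel\"of's classical device. Formula \eqref{gw} is Rugh's mirror derivative,
evaluated at a single point, and he too handles the law by an exponentially
convergent expansion. What we have not met elsewhere is the combination in (2),
which replaces the whole perturbation theory of the operators.

Apart from textbook function theory we use only Kingman's theorem \cite{Kin}: if
$\tau$ preserves an ergodic probability and the integrable functions $X_n$
satisfy $X_{n+k}\le X_n+X_k\circ\tau^n$, then $X_n/n\to\lim_n\E X_n/n$ almost
surely.

\section{Part I: Inverse maps and Bowen's formula}

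Let $\pi:\DD\to U$ be a universal covering with $\pi(0)=y_0$. The line element
on $\DD$ is $2|dz|/(1-|z|^2)$, and $d$ denotes the hyperbolic distance both on
$\DD$ and on $U$. Put $\delta=\diam K$. Every point of $K$ has a lift within
distance $\delta$ of $0$.

\subsection{Geometric bounds}\label{geometry}

There is $\beta>1$ such that $Dg\le1/\beta$ for every holomorphic $g:\DD\to U$
with values in $K$. Indeed, these maps form a compact family by Montel's
theorem. None of them is onto $U$, so $Dg(0)<1$ by the Schwarz--Pick lemma. This
gives the bound at $0$, and composing with automorphisms of $\DD$ gives it
everywhere.

A \emph{system of inverses} for $f\in\cE(K,U)$ is a list of holomorphic maps
$\psi_i:\DD\to\DD$, $1\le i\le\deg f$, such that $d(0,\psi_i(0))\le\delta+2$ and
such that, for each $z\in\DD$, the points $\pi\psi_i(z)$ enumerate
$f^{-1}(\pi z)$ without repetition. To obtain one, lift $\pi$ through the
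covering $f$ in all $\deg f$ ways, and lift the resulting maps through $\pi$.
This can be done with $d(0,\psi_i(0))\le\delta$; the margin $2$ is for Part II.
Since $\pi\psi_i$ takes values in $K$, we have $D\psi_i\le1/\beta$. Hence every
$\psi_i$ maps the closed disk
\[
 B=\{z\in\DD:d(0,z)\le R\},\qquad R=\frac{\beta(\delta+2)}{\beta-1},
\]
into itself.

Given a sequence $(f_k)$, choose a system $(\psi_{k,i})_i$ for each $f_k$. For an
interval of integers $I=[j,k]$, with $|I|$ elements, and a \emph{word}
$w=(i_j,\dots,i_k)$ over $I$, set
\[
 F_I=f_k\circ\dots\circ f_j,\qquad
 \psi_w=\psi_{j,i_j}\circ\dots\circ\psi_{k,i_k}.
\]
For $I=\emptyset$ both are the identity. The points $\pi\psi_w(z)$ enumerate
$F_I^{-1}(\pi z)$ without repetition, and
\[
 F_I\circ\pi\circ\psi_w=\pi,\qquad
 1/DF_I(\pi\psi_w(z))=D\psi_w(z)\le\beta^{-|I|}.
\]

\begin{Lemma}[Distortion]\label{distortion}
There are $A,c>0$, depending only on $K$, $U$ and $\pi$, such that:
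\begin{itemize}
\item[(1)] for every word $w$, the function $\log D\psi_w$ is $A$-Lipschitz on
 $B$;
\item[(2)] if $n\ge0$ and $x\in F_n^{-1}K$, then on the open ball of centre $x$
 and radius $c/DF_n(x)$ the map $F_n$ is defined and injective, and
 $DF_n\ge e^{-A}DF_n(x)$.
\end{itemize}
\end{Lemma}

\begin{proof}
By compactness there is $\rho\in(0,1]$ such that $\pi$ is injective on every
closed ball of radius $\rho$ centred in $B$. Each such ball contains a Euclidean
disk with the same centre and a fixed radius $\rho'>0$. As
$F_I\pi\psi_w=\pi$, the map $\psi_w$ is univalent on these disks. Bieberbach's
bound $|a_2|\le2$ gives $|\psi_w''/\psi_w'|\le4/\rho'$ on $B$. Now
\[
 \log D\psi_w(z)=\log|\psi_w'(z)|+\log(1-|z|^2)-\log(1-|\psi_w(z)|^2).
\]
The last two terms are $1$-Lipschitz for $d$, and $B$ is convex. This proves
(1).

For (2), write $x=g(z)$ with $g=\pi\psi_w$, $w$ a word over $[1,n]$ and
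$d(0,z)\le\delta$. The closed ball $W$ of centre $z$ and radius $\rho$ lies in
$B$. On $W$ the map $F_n\circ g=\pi$ is injective, and $Dg$ is within a factor
$e^A$ of $1/DF_n(x)$. A path from $x$ that leaves $g(W)$ begins with the image
of a path from $z$ to $\partial W$, so its length is at least
$\rho e^{-A}/DF_n(x)$. Thus $g(W)$ contains the ball in (2), with
$c=\rho e^{-A}$.
\end{proof}

The degree is controlled by the derivative. We have $\Area K>0$ and
$\deg f\cdot\Area K=\int_{f^{-1}K}(Df)^2\,d\Area\le\|Df\|^2\Area K$, so
\begin{equation}\label{degree}
 \deg f\le\|Df\|^2.
\end{equation}

\subsection{The pressure}

For real $s$ and $z\in B$, define
\[
 Z_I(s;z)=\sum_{w\text{ over }I}D\psi_w(z)^s
 =\sum_{x\in F_I^{-1}(\pi z)}DF_I(x)^{-s}.
\]
The second expression shows that the choice of inverses does not matter. We
abbreviate $Z_I(s)=Z_I(s;0)$ and $Z_n=Z_{[1,n]}$, so that $Z_0=1$. The chain rule
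and Lemma \ref{distortion}(1) give
\begin{equation}\label{additive}
 \bigl|\log Z_N(s)-\log Z_n(s)-\log Z_{[n+1,N]}(s)\bigr|\le|s|AR,
 \qquad 0\le n\le N.
\end{equation}

We call the family $(f_\omega)$ \emph{measurable} if
$\sum_{f_\omega(x)=y}\phi(x,Df_\omega(x))$ is a measurable function of
$(\omega,y)\in\Upsilon\times K$ for each continuous $\phi$. This follows from
measurability in the sense of \cite[Section 4]{Rugh}, for whose metric such sums
are continuous in $(f,y)$. Then $Z_I(s)$ is measurable, being an iterated
integral of measurable kernels. So is $\|Df_\omega\|$, being a supremum over the
preimages of a countable dense subset of $K$.

\begin{Lemma}[Pressure]\label{pressure}
Assume $\E\log\|Df_\omega\|<\infty$. For each real $s$, the limit $P(s)$ exists,
is finite, and equals $\lim_n\frac1n\log Z_n(s)$ almost surely. For $s<s'$,
\begin{equation}\label{slope}
 \log\beta\le\frac{P(s)-P(s')}{s'-s}\le\E\log\|Df_\omega\|.
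\end{equation}
The function $P$ has a unique zero $\scrit$, and $\scrit\ge0$.
\end{Lemma}

\begin{proof}
On $F_n^{-1}(y_0)$ we have $\beta^n\le DF_n\le\prod_{k\le n}\|Df_k\|$. With
\eqref{degree} this gives $|\log Z_n(s)|\le(2+|s|)\sum_{k\le n}\log\|Df_k\|$. By
\eqref{additive}, Kingman's theorem applies to $\log Z_n(s)+|s|AR$, and the limit
is finite. The same bounds on $DF_n$ give \eqref{slope}. Finally
$P(0)=\E\log\deg f_\omega\ge0$.
\end{proof}

By the Borel--Cantelli lemma, $\frac1n\log\|Df_n\|\to0$ almost surely. For the
rest of Part I, fix a sequence for which this holds and for which
$\frac1n\log Z_n(s)\to P(s)$ for all rational $s$. Write $J=J(\cF)$.

\subsection{$\dim_HJ\ge\scrit$}\label{lower}

We may assume $\scrit>0$. Let $s\in(0,\scrit)$ be rational. Then $Z_n=Z_n(s)$
grows exponentially, so $\gamma=\sup_{n\ge0}\|Df_{n+1}\|^s/Z_n$ is finite.

Let $V$ be an open ball of centre $x\in J$ and radius $r\le c$, and let $n\ge0$
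be the largest integer with $r\,DF_n(x)\le c$. By maximality,
$1/DF_n(x)\le r\|Df_{n+1}\|/c$. For $N>n$, Lemma \ref{distortion}(2) shows that
$F_n$ maps $V\cap F_N^{-1}(y_0)$ injectively into $F_{[n+1,N]}^{-1}(y_0)$. Using
the derivative bound of that lemma and then \eqref{additive}, we obtain
\[
 \sum_{x'\in V\cap F_N^{-1}(y_0)}DF_N(x')^{-s}
 \le e^{As}DF_n(x)^{-s}Z_{[n+1,N]}
 \le C\gamma\,r^sZ_N,
\]
where $C=(e^{A+AR}/c)^s$.

Now cover $J$ by finitely many such balls, of radii $r_j$. For large $N$ they
cover $F_N^{-1}K$, and hence $F_N^{-1}(y_0)$. Summing over the balls gives
$Z_N\le C\gamma Z_N\sum_jr_j^s$, that is, $\sum_jr_j^s\ge1/(C\gamma)$. Since $J$
is compact, its $s$-dimensional Hausdorff measure is positive. Hence
$\dim_HJ\ge\scrit$.

\subsection{$\overline{\dim}_BJ\le\scrit$}\label{upper}

Let $s>\scrit$ be rational and $0<r<1$. Call a word $w$ over some $[1,n]$
\emph{stopped} if $D\psi_w(0)\le r$ and no shorter initial segment of $w$ has
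this property. For large $N$, every word over $[1,N]$ begins with a stopped
word. As the inverses map $B$ into itself and $\pi(B)\supset K$,
\[
 J\subset F_N^{-1}K\subset\bigcup_{w\text{ stopped}}\pi\psi_w(B).
\]
By Lemma \ref{distortion}(1), each set in this union has diameter at most
$2Re^{AR}r$. A stopped word of length $n+1$ extends a word $w'$ of length $n$
with $D\psi_{w'}(0)>r$, and there are at most $r^{-s}Z_n(s)$ such $w'$. By
\eqref{degree}, the number of stopped words is at most
\[
 r^{-s}\sum_{n\ge0}\|Df_{n+1}\|^2Z_n(s).
\]
The series does not depend on $r$, and it converges because $P(s)<0$. Hence
$\overline{\dim}_BJ\le s$, and so $\overline{\dim}_BJ\le\scrit$.

\section{Part II: Cross-ratios and parameter dependency}

For a non-empty interval $I=[j,k]$, put $I'=[j,k-1]$, $I''=[j+1,k]$ and
$I^\circ=I'\cap I''$. Given non-zero numbers $Y_I$ with $Y_\emptyset=1$, define
the \emph{cross-ratio}
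\[
 \kappa_I(Y)=\frac{Y_I\,Y_{I^\circ}}{Y_{I'}\,Y_{I''}}.
\]
In particular $\kappa_I(Y)=Y_I$ when $|I|=1$. A proper subinterval of $I$ lies in
$I'$ or in $I''$, and it lies in both exactly when it lies in $I^\circ$. By
induction on $|I|$ it follows that
\begin{equation}\label{product}
 Y_I=\prod_{H\subset I}\kappa_H(Y),
\end{equation}
where $H$ runs over the non-empty subintervals of $I$.

\subsection{Real parameters}

\begin{Lemma}[Loss of memory]\label{memory}
For each $S>0$ there are $C<\infty$ and $\theta\in(0,1)$ such that, for every
sequence in $\cE(K,U)$, every $s\in[-S,S]$ and every $I$ with $|I|\ge2$,
\[
 |\log\kappa_I(Z(s))|\le C\theta^{|I|}.
\]
\end{Lemma}

\begin{proof}
We may take $I=[1,n]$, and we drop $s$ from the notation. Consider the functions
$h_k(z)=Z_{[1,k]}(z)/Z_{[2,k]}(z)$ on $B$, for $k\ge1$. Then
$\kappa_I(Z)=h_n(0)/h_{n-1}(0)$. Sorting words by their last letter gives, for
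$k\ge2$,
\begin{equation}\label{average}
 h_k(z)=\sum_ip_i(z)\,h_{k-1}(\psi_{k,i}z),\qquad
 p_i(z)=\frac{D\psi_{k,i}(z)^s\,Z_{[2,k-1]}(\psi_{k,i}z)}{Z_{[2,k]}(z)}.
\end{equation}
The numerator of $p_i$ is the part of the sum $Z_{[2,k]}$ with last letter $i$.
So $\sum_ip_i=1$ and, by Lemma \ref{distortion}(1), $\log p_i$ is
$\alpha$-Lipschitz with $\alpha=2SA$. Choose $\sigma$ so large that
$\sigma'=\alpha+\sigma/\beta<\sigma$, and set
\[
 [h]=\sup_{x\ne y\in B}\frac{|h(x)-h(y)|}{1-e^{-\sigma d(x,y)}},\qquad
 \theta=\sup_{0<u\le2R}\frac{1-e^{-\sigma'u}}{1-e^{-\sigma u}}<1.
\]
The oscillation of $h$ on $B$ satisfies $\osc h\le[h]$.

Let $x,y\in B$, $u=d(x,y)$ and $q=e^{-\alpha u}$. Both probability vectors
$(p_i(x))$ and $(p_i(y))$ dominate $(q\,p_i(y))$, and in both cases the remainder
has mass $1-q$. Therefore
\begin{align*}
 |h_k(x)-h_k(y)|
 &\le q\sum_ip_i(y)\,|h_{k-1}(\psi_{k,i}x)-h_{k-1}(\psi_{k,i}y)|
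   +(1-q)\osc h_{k-1}\\
 &\le[h_{k-1}]\bigl(q(1-e^{-\sigma u/\beta})+1-q\bigr)
 =[h_{k-1}]\,(1-e^{-\sigma'u}).
\end{align*}
Thus $[h_k]\le\theta[h_{k-1}]$.

Since $\log h_1=\log Z_{[1,1]}$ is $\sigma$-Lipschitz, we have
$[h_1]\le\max h_1\le e^{2\sigma R}\min h_1$. By \eqref{average}, every $h_k$ is
at least $\min h_1$, and $h_n(0)$ is an average of values of $h_{n-1}$. Hence
\[
 |\log h_n(0)-\log h_{n-1}(0)|\le\frac{\osc h_{n-1}}{\min h_1}
 \le e^{2\sigma R}\theta^{n-2}.\qedhere
\]
\end{proof}

\subsection{Complex parameters}

The next lemma is the key step. It involves no dynamics.

\begin{Lemma}[Continuation]\label{continuation}
Let the functions $Y_I$ be holomorphic on the ball $|\zeta|<r$ in $\CC^k$ and
positive at its real points, with $Y_\emptyset=1$. Suppose that, for some
$M,C>0$ and $\theta\in(0,1)$ and for all non-empty $I$,
\begin{itemize}
\item[(i)] $|Y_I(\zeta)|\le e^{M|I||\zeta|}\,Y_I(0)$ on the ball;
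\item[(ii)] $|\log\kappa_I(Y)|\le C\theta^{|I|}$ at its real points.
\end{itemize}
Then each $\log\kappa_I(Y)$ extends holomorphically to a ball $|\zeta|<r'$, on
which $|\log\kappa_I(Y)|\le C'\eta^{|I|}$. The constants $r'>0$, $C'<\infty$ and
$\eta<1$ depend only on $r$, $M$, $C$ and $\theta$.
\end{Lemma}

\begin{proof}
Dividing $Y_I$ by $Y_I(0)$ subtracts from $\log\kappa_I$ its value at $0$. After
doubling $C$ we may thus assume that $Y_I(0)=1$ for all $I$. Put
$\eta=\theta^{1/16}$ and decrease $r$ so that $e^{Mr}\le1/\eta$. For $|I|=n$,
consider the determinant
\[
 \Delta_I=Y_IY_{I^\circ}-Y_{I'}Y_{I''}.
\]
At real points it equals $Y_{I'}Y_{I''}(\kappa_I-1)$. By (i) and (ii) there is
$C_1=C_1(C)\ge2$ such that
\[
 |\Delta_I|\le C_1\eta^{-2n}\ \text{ on the ball},\qquad
 |\Delta_I|\le C_1\eta^{14n}\ \text{ at its real points}.
\]

Let $|\zeta|<r/3$. The function $g(\tau)=\Delta_I(\zeta+\tau\im\zeta)$ is
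holomorphic near the square $|\re\tau|\le1$, $|\im\tau|\le1$. On the side
$\im\tau=-1$, the point $\zeta+\tau\im\zeta$ is real. At each boundary point of
the square, one of the four factors of $g(\tau)g(i\tau)g(-\tau)g(-i\tau)$ is
evaluated on that side. The maximum principle at $\tau=0$ gives
\[
 |\Delta_I(\zeta)|^4\le C_1\eta^{14n}\,(C_1\eta^{-2n})^3,
 \quad\text{that is,}\quad|\Delta_I(\zeta)|\le C_1\eta^{2n}.
\]
Put $\epsilon=(1-\eta)(1-\sqrt\eta)$ and $r'=\epsilon r/(3C_1)$. Since
$\Delta_I(0)=0$, the Schwarz lemma on complex lines through $0$ yields
\begin{equation}\label{det}
 |\Delta_I(\zeta)|\le\epsilon\,\eta^{2n},\qquad|\zeta|<r'.
\end{equation}

We show by induction on $n=|I|$ that, on this ball,
\begin{equation}\label{claim}
 Y_I\ne0\quad\text{and}\quad|\kappa_I-1|\le\epsilon\,\eta^n.
\end{equation}
Suppose this holds for the non-empty intervals shorter than $I$. The interval
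$I'$ has at most $n$ subintervals of each length, so by \eqref{product}
\[
 |Y_{I'}|\ge\prod_{j\ge1}(1-\epsilon\eta^j)^n
 \ge\Bigl(1-\frac{\epsilon}{1-\eta}\Bigr)^n=\eta^{n/2}.
\]
The same holds for $Y_{I''}$, and both bounds are trivial when $n=1$. Now
\eqref{det} gives $|\kappa_I-1|=|\Delta_I|/|Y_{I'}Y_{I''}|\le\epsilon\eta^n<1$.
In particular $\kappa_I\ne0$, so $Y_I\ne0$. This proves \eqref{claim}. The
principal logarithm of $\kappa_I$ is the required extension.
\end{proof}

\subsection{Analytic families}

\begin{Definition}\label{analytic}
Let $(f_{t,\omega})_{\omega\in\Upsilon}$ be a measurable family in $\cE(K,U)$ for
each $t\in O$. The maps are \emph{analytic in $t$} if, for each $\omega$, the set
$\{(t,z):t\in O,\ z\in\cD_{f_{t,\omega}}\}$ is open, $f_{t,\omega}(z)$ is
holomorphic on it, and $\deg f_{t,\omega}$ is locally constant in $t$. The
measure is \emph{analytic in $t$} if $t\mapsto\nu_t$ is a holomorphic map from
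$O$ to the complex measures on $\Upsilon$ with the variation norm.
\end{Definition}

These are the notions of \cite[Sections 6.3 and 6.5]{Rugh}, where the constancy
of the degree is contained in the continuity of $t\mapsto f_t$. To obtain
real-analyticity in a complex parameter, write it as $t_1+it_2$ and let
$(t_1,t_2)$ vary in $\CC^2$.

Assume (a), (b) and (c), and fix a point of $T$ and a real number $s_0$. After
translating and rescaling, we may suppose that the point is $0$ and that $O$
contains the ball $|t|<2$. Put
\[
 \ell(\omega)=\log\|Df_{0,\omega}\|,\qquad b(\omega)=\log\deg f_{0,\omega},\qquad
 \zeta=(s-s_0,t).
\]
By (b) and \eqref{degree},
\begin{equation}\label{ell}
 \bigl|\log\|Df_{t,\omega}\|-\ell(\omega)\bigr|\le L|t|,\qquad 0\le b\le2\ell.
\end{equation}
For a sequence $(\omega_k)$, write $\ell_I=\sum_{k\in I}\ell(\omega_k)$ and
$b_I=\sum_{k\in I}b(\omega_k)$. Let $Z_I(s,t)$ denote the sum $Z_I(s)$ for the
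maps $f_{t,\omega_k}$.

\begin{Lemma}[Normalised sums]\label{sums}
The functions
\[
 Y_I(\zeta)=e^{s\ell_I-b_I}Z_I(s,t),\qquad\zeta\text{ real},
\]
extend holomorphically to $|\zeta|<1/2$. They satisfy the hypotheses of Lemma
\ref{continuation}, with constants that do not depend on $(\omega_k)$.
\end{Lemma}

\begin{proof}
For each $\omega$, the map $(t,z)\mapsto(t,f_{t,\omega}(z))$ is a local
biholomorphism onto $\{|t|<2\}\times U$ whose fibres all have the same finite
cardinality. It is therefore a covering. Choose inverses $\psi_i$ for
$f_{0,\omega}$ with $d(0,\psi_i(0))\le\delta$. Since $\{|t|<2\}\times\DD$ is
simply connected, the two lifts of Section \ref{geometry} extend them to maps
$\psi_{t,i}(z)$, holomorphic in $(t,z)$. For $|t|<1$ the Schwarz--Pick lemma
gives $d(\psi_{t,i}(0),\psi_i(0))\le\log3<2$. So the $\psi_{t,i}$ form a system
of inverses for $f_{t,\omega}$.

Let $\Gamma$ bound the condition numbers at $t=0$. Using in turn (c), (b) and
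Lemma \ref{distortion}(1), we get
\[
 |\log D\psi_{t,i}(z)+\ell(\omega)|\le M_0:=\log\Gamma+L+AR,
 \qquad z\in B,\ |t|<1.
\]
By the chain rule, $|\log D\psi_{t,w}(0)+\ell_I|\le M_0|I|$ for every word $w$
over $I$. The function
\begin{equation}\label{gw}
 g_w(t)=\frac{\psi_{t,w}'(0)\,\overline{\psi_{\bar t,w}'(0)}}
 {\bigl(1-\psi_{t,w}(0)\,\overline{\psi_{\bar t,w}(0)}\bigr)^2}
\end{equation}
is holomorphic and has no zero on $|t|<1$. For real $t$ it equals
$D\psi_{t,w}(0)^2$. Since $\psi_{t,w}(0)$ and $\psi_{\bar t,w}(0)$ lie in $B$,
the modulus $|g_w(t)|$ is within a constant factor of
$D\psi_{t,w}(0)\,D\psi_{\bar t,w}(0)$. Let $v_w=\frac12\log g_w+\ell_I$, with the
branch that is real for real $t$. Then $|\re v_w|\le M_1|I|$ on $|t|<1$, where
$M_1$ depends only on $M_0$ and $R$. The Borel--Carath\'eodory inequality on
complex lines through $0$ gives
\[
 |v_w(t)-v_w(0)|\le\frac{2|t|}{1-|t|}\,2M_1|I|\le8M_1|I||t|,\qquad|t|\le\tfrac12.
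\]

The extension is
\[
 Y_I(\zeta)=e^{-b_I}\sum_{w\text{ over }I}e^{s\,v_w(t)},
\]
an average over the $e^{b_I}$ words. With $S=|s_0|+1$ we have
\[
 |s\,v_w(t)-s_0v_w(0)|\le(8S+1)M_1|I||\zeta|,
\]
and $s_0v_w(0)$ is real. This gives (i). For (ii), let $\zeta$ be real. If
$|I|=1$, then $|\log\kappa_I(Y)|=|\log Y_I|\le SM_1$. If $|I|\ge2$, the factors
$e^{s\ell_I-b_I}$ cancel in the cross-ratio, so $\kappa_I(Y)=\kappa_I(Z)$ and
Lemma \ref{memory} applies.
\end{proof}

\subsection{Averaging over the law}

Write $P(s,t)$ for the pressure of the maps $f_{t,\omega}$ under the law $\nu_t$.

\begin{Proposition}\label{series}
Assume (a), (b) and (c), but not \eqref{moment}. There is a function $Q$,
holomorphic near $(s_0,0)$, such that
\begin{equation}\label{formula}
 P(s,t)=\int b\,d\nu_t-s\int\ell\,d\nu_t+Q(s,t)
\end{equation}
for all real $s$ near $s_0$ and all $t\in T$ near $0$ with
$\int\ell\,d\nu_t<\infty$.
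\end{Proposition}

\begin{proof}
By Lemmas \ref{continuation} and \ref{sums}, the function
$\Phi_n(\omega_1,\dots,\omega_n;\zeta)=\log\kappa_{[1,n]}(Y)$ is holomorphic on a
fixed ball $|\zeta|<r'$ and is bounded there by $C'\eta^n$. It is measurable on
$\Upsilon^n$ for real $\zeta$. Hence so are its Taylor coefficients at $0$, which
are limits of real difference quotients. By Cauchy's estimates,
$\zeta\mapsto\Phi_n(\cdot\,;\zeta)$ is then holomorphic with values in the
bounded measurable functions. The map $t\mapsto\nu_t^{\otimes n}$ is holomorphic
in the variation norm. Consequently
\[
 Q_n(s,t)=\int\Phi_n(\cdot\,;\zeta)\,d\nu_t^{\otimes n}
\]
is holomorphic, and $|Q_n|\le C'(\eta\|\nu_t\|)^n$. As $\|\nu_0\|=1$, we have
$\|\nu_t\|\le\eta^{-1/2}$ for $t$ near $0$. So $Q=\sum_{n\ge1}Q_n$ converges
uniformly near $(s_0,0)$ and is holomorphic.

Now let $s$ and $t$ be as in the statement. By \eqref{ell}, Lemma \ref{pressure}
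applies at $t$. The interval $[1,N]$ has $N-n+1$ subintervals of length $n$, so
\eqref{product} gives
\[
 \frac1N\,\E\log Y_{[1,N]}=\sum_{n=1}^N\frac{N-n+1}{N}\,Q_n(s,t)
 \longrightarrow Q(s,t).
\]
Since $\log Z_I=b_I-s\ell_I+\log Y_I$, formula \eqref{formula} follows.
\end{proof}

\section{Proof of Theorem \ref{main}}

Assertion I follows from Lemma \ref{pressure} and Sections \ref{lower} and
\ref{upper}, since $\dim_H\le\underline{\dim}_B\le\overline{\dim}_B$.

For II, normalise a given point of $T$ to be $0$ as above, and take
$s_0=\scrit(0)$. By \eqref{moment} and \eqref{ell}, the integral
$\int\ell\,d|\nu_t|$ is bounded near $0$. So $\int\ell\,d\nu_t$ is the pointwise
limit, as $k\to\infty$, of the uniformly bounded holomorphic functions
$\int\min(\ell,k)\,d\nu_t$. By Montel's theorem it is holomorphic. The same
applies to $\int b\,d\nu_t$, because $0\le b\le2\ell$.

By Proposition \ref{series}, $P$ therefore has a holomorphic extension near
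$(s_0,0)$. By \eqref{slope}, $\partial_sP(s_0,0)\le-\log\beta<0$. The ordinary
implicit function theorem shows that the zeros of the extension near $(s_0,0)$
form the graph of a holomorphic function $\hat s(t)$. For small $\varepsilon>0$
and all $t\in T$ close enough to $0$, continuity gives
$P(s_0-\varepsilon,t)>0>P(s_0+\varepsilon,t)$. The zero $\scrit(t)$ then lies
within $\varepsilon$ of $s_0$, and so $\scrit(t)=\hat s(t)$.\qed

\begin{Remarks}
Independence matters only for the dependence on the law. If $(\omega_k)$ is a
fixed stationary ergodic process, the proof is unchanged, with
$\nu_t^{\otimes n}$ replaced by the law of $(\omega_1,\dots,\omega_n)$.
\end{Remarks}

\section{Proof of Example \ref{example}}\label{proofexample}

Let $\omega=(N,\xi)$, where $N\ge0$ is an integer and $|\xi|\le1$. For
$t\in\CC^4$ put
\[
 f_{t,\omega}(z)=z^{N+2}+c,\qquad c=t_1+it_2+t_3\xi.
\]
Let $\nu_t$ be the product of the weights $e^{-t_4}t_4^N/N!$ and the uniform law
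of $\xi$. On a small ball around $(\re a,\im a,r,\lambda)$ we have
$|c|\le k^2/4$ for some $k\in(0,1)$. As in \cite{Rugh}, take
\[
 U=\{k^2/2<|z|<2/k^2\},\qquad K=\{k/2\le|z|\le2/k\}.
\]
The critical values $c$ and $\infty$ lie outside $U$, and
$f_{t,\omega}^{-1}U\subset K$. So these maps belong to $\cE(K,U)$, and (a) holds.

Let $\varrho$ be the density of the hyperbolic metric of $U$. If
$f_{t,\omega}(x)=y\in K$, then
\[
 Df_{t,\omega}(x)=(N+2)\,\frac{|y-c|\,\varrho(y)}{|x|\,\varrho(x)},\qquad
 \Bigl|\frac{\partial x}{\partial c}\Bigr|=\frac{|x|}{(N+2)\,|y-c|}.
\]
Here $x,y\in K$ and $|y-c|\ge k/4$. Hence $\log Df_{t,\omega}(x)-\log(N+2)$ is
uniformly bounded and uniformly Lipschitz in $t$, which gives (b) and (c).
Finally $\sum_N\log(N+2)\,|e^{-t_4}t_4^N|/N!$ is locally bounded, which gives
\eqref{moment}.\qed

\appendix
\section{The need for uniform integrability}\label{counter}

Let $U=\DD$ and $K=\{|z|\le3/4\}$. Put $r_0=1/4$ and $r_k=\frac14\exp(-4^k/k^2)$
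for $k\ge1$. On the two disks $|z\mp\frac12|<r_k$, define
$f_k(z)=(z\mp\frac12)/r_k$. These maps belong to $\cE(K,U)$. They do not depend
on $t$, and their condition numbers are uniformly bounded. On
$\Upsilon=\{0,1,2,\dots\}$ define
\[
 \nu_t(k)=4^{-k}(1+\cos kt)\quad(k\ge1),\qquad
 \nu_t(0)=1-\sum_{k\ge1}\nu_t(k).
\]
This measure is holomorphic in the variation norm for $|\im t|<\log4$, and it is
a probability for real $t$. So (a), (b) and (c) hold. Moreover, for real $t$ with
$|t|\le2\pi$,
\[
 \chi(t):=\sum_k\nu_t(k)\log\frac1{r_k}
 =\log4+\sum_{k\ge1}\frac{1+\cos kt}{k^2}
 =\log4+\frac{\pi^2}{3}-\frac{\pi|t|}{2}+\frac{t^2}{4}.
\]
The Euclidean and hyperbolic metrics are comparable on $K$. Hence
$\E\log\|Df_\omega\|$ is bounded for real $t$, and $P(s,t)=\log2-s\chi(t)$. By
assertion I the almost sure dimension is $\log2/\chi(t)$, which is not
differentiable at $t=0$.

\begin{thebibliography}{99}
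\bibitem{BO} T. Bogensch\"utz and G. Ochs, \emph{The Hausdorff dimension of
conformal repellers under random perturbation}, Nonlinearity 12 (1999),
1323--1338.
\bibitem{Bow} R. Bowen, \emph{Hausdorff dimension of quasi-circles}, Publ. Math.
IH\'ES 50 (1979), 11--25.
\bibitem{DS} R. L. Dobrushin and S. B. Shlosman, \emph{Completely analytical
interactions: constructive description}, J. Stat. Phys. 46 (1987), 983--1014.
\bibitem{GS} M. Goldstein and W. Schlag, \emph{H\"older continuity of the
integrated density of states for quasi-periodic Schr\"odinger equations and
averages of shifts of subharmonic functions}, Ann. of Math. 154 (2001),
155--203.
\bibitem{Kif} Y. Kifer, \emph{Fractal dimensions and random transformations},
Trans. Amer. Math. Soc. 348 (1996), 2003--2038.
\bibitem{Kin} J. F. C. Kingman, \emph{The ergodic theory of subadditive
stochastic processes}, J. Roy. Statist. Soc. B 30 (1968), 499--510.
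\bibitem{KLS} B. Kloeckner, A. Lopes and M. Stadlbauer, \emph{Contraction in the
Wasserstein metric for some Markov chains, and applications to the dynamics of
expanding maps}, arXiv:1412.0848.
\bibitem{LSS} J. Liu, A. Sinclair and P. Srivastava, \emph{Correlation decay and
partition function zeros: algorithms and phase transitions}, arXiv:1906.01228.
\bibitem{MSU} V. Mayer, B. Skorulski and M. Urba\'nski, \emph{Distance expanding
random mappings, thermodynamic formalism, Gibbs measures and fractal geometry},
Lecture Notes in Math. 2036, Springer, 2011; arXiv:0805.4580.
\bibitem{MUZ} V. Mayer, M. Urba\'nski and A. Zdunik, \emph{Real analyticity for
random dynamics of transcendental functions}, arXiv:1603.05415.
\bibitem{Per} Y. Peres, \emph{Analytic dependence of Lyapunov exponents on
transition probabilities}, in Lyapunov Exponents, Lecture Notes in Math. 1486,
Springer, 1991, 64--80.
\bibitem{Rue79} D. Ruelle, \emph{Analyticity properties of the characteristic
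exponents of random matrix products}, Adv. Math. 32 (1979), 68--80.
\bibitem{Rue82} D. Ruelle, \emph{Repellers for real analytic maps}, Ergodic
Theory Dynam. Systems 2 (1982), 99--107.
\bibitem{Rugh} H. H. Rugh, \emph{On the dimensions of conformal repellers.
Randomness and parameter dependency}, arXiv:math/0406114 (2004); Ann. of Math.
168 (2008), 695--748.
\bibitem{Rugh10} H. H. Rugh, \emph{Cones and gauges in complex spaces: spectral
gaps and complex Perron--Frobenius theory}, Ann. of Math. 171 (2010),
1707--1752.
\bibitem{SS} S. Shao and Y. Sun, \emph{Contraction: a unified perspective of
correlation decay and zero-freeness of 2-spin systems}, arXiv:1909.04244.
\end{thebibliography}
\end{document}
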